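\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dmway}{\textsc{Directed Multiway Cut}\xspace}
\newcommand{\dmcut}{\textsc{Directed Multicut}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Directed Multiway Cut in Time $2^{O(p\log\log p)}\,n^{O(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \dmway we are given a directed graph, a set of terminals and an integer $p$, and we
have to delete at most $p$ nonterminal vertices (or at most $p$ edges) so that no terminal
can reach another one. Chitnis, Hajiaghayi and Marx (SODA 2012) proved that the problem is
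fixed-parameter tractable, with running time $2^{2^{O(p)}}n^{O(1)}$. The best bound so
far, due to Chu, Liu, Lokshtanov, Peng, Tian and Xiao (2026), is
$2^{O(p\log p)}n^{O(1)}$. We give a randomized algorithm with one-sided error that runs
in time $2^{O(p\log\log p)}n^{O(1)}$ for any number of terminals. The same bound follows
for \dmcut with two terminal pairs. The earlier algorithms begin by covering the whole
shadow of a solution. Ours learns only the parts of the shadow that obstruct a sweep of
the graph by small cuts, and then runs a dynamic program along the sweep.
\end{abstract}

\section{Introduction}

\textsc{Multiway Cut} extends the minimum $s$--$t$ cut problem to $k$ terminals, all of
which have to be separated from each other by deleting at most $p$ vertices or edges. In
directed graphs the vertex and edge versions are equivalent. They are NP-hard even for
$k=2$~\cite{GVY}, because the two terminals have to be separated in both directions, and
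they can be approximated within a factor of~2~\cite{NZ}.

In undirected graphs the problem is fixed-parameter tractable in $p$~\cite{Marx}, and it
can be solved in time $O^*(2^p)$~\cite{CPPW}, where $O^*$ suppresses factors polynomial
in the input size. Chitnis, Hajiaghayi and Marx~\cite{CHM} proved fixed-parameter
tractability for directed graphs by adapting the shadow removal technique of Marx and
Razgon~\cite{MR}. The \emph{shadow} of a solution consists of the vertices that it cuts
off from all terminals in at least one direction. If we know a set that contains the
shadow and avoids the solution, then the problem reduces to the undirected one. Both later
improvements of the running time came from better ways of sampling such a set; see
Figure~\ref{fig:summary}.

\begin{figure}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Running time & Paper\\ \hline
$O^*(2^{2^{O(p)}})$ & Chitnis, Hajiaghayi and Marx~\cite{CHM}\\ \hline
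$O^*(2^{O(p^2)})$ & Chitnis, Cygan, Hajiaghayi and Marx~\cite{CCHM}\\ \hline
$O^*(2^{O(p\log p)})$ & Chu, Liu, Lokshtanov, Peng, Tian and Xiao~\cite{Chu}\\ \hline
$O^*(2^{O(p\log\log p)})$, randomized & This paper\\ \hline
\end{tabular}
\caption{FPT algorithms for \dmway.\label{fig:summary}}
\end{figure}

We show that the exponent $p\log p$ is not optimal. (Logarithms are binary, and
$\log\log p$ is read as $1$ for $p<4$.)

\begin{theorem}{\bf (main result)}\label{thm:main}
The vertex and edge versions of \dmway can be solved by a randomized algorithm in time
$O^*(2^{O(p\log\log p)})$. The algorithm returns only valid solutions, and it finds one
with probability at least $1/2$ if one exists.
\end{theorem}

The number of terminals is not restricted. In particular, solutions of size
$O(\log n/\log\log\log n)$ can be found in randomized polynomial time. In \dmcut we have
to destroy all $s_i\to t_i$ paths for given pairs $(s_i,t_i)$. The case of two pairs
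reduces to \dmway with the same $p$~\cite[Section~1]{CHM}, which gives the following.

\begin{corollary}
\dmcut with two terminal pairs can be solved in randomized time
$O^*(2^{O(p\log\log p)})$.
\end{corollary}

The bound one would like to have is $O^*(2^{O(p)})$, as in undirected graphs; the lack of
such an algorithm was recently pointed out by Xiao~\cite{Xiao}. We do not reach this
bound, and it remains open even for $k=2$. The factor $\log\log p$ in our exponent has a
single source, the probability that a random set is good in Lemma~\ref{lem:onesided}. We
also leave open whether our algorithm can be made deterministic, as the earlier ones are.

\medskip
{\bf Our techniques.} Suppose first that there are two terminals $s,t$. We move an
$s\to t$ cut and a $t\to s$ cut through the graph together. If no vertex of the solution
is ever caught between the two cuts, then dynamic programming along this \emph{sweep}
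finds a solution. When the construction of the sweep gets stuck, it produces a set of
only $O(p\log^2 n)$ vertices. If this set avoids the shadow, then we can increase a flow
whose value is at most $2p$. Otherwise we have a short list containing a shadow vertex.
From $O(p)$ such lists we learn enough about the shadow to finish. The gain over covering
the whole shadow is that a vertex on a short list is cheap to name. A vertex that leads
us to many vertices of the solution can therefore be guessed exactly, and random sampling
is needed only for separators of logarithmic size.

For many terminals, we isolate one terminal at a time. We define \emph{extremal}
solutions, a two-way analogue of important separators, prove that there are few of them,
and use the same dynamic program to list enough of them.

\medskip
{\bf Related work.} The closest work is that of Chu et al.~\cite{Chu}. From them we take
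the idea of declaring the shadows of important separators that lie in a random vertex
set, and of analyzing this with the hitting lemma of Korhonen and Lokshtanov~\cite{KL}.
Important separators are due to Marx~\cite{Marx}, and the $4^p$ bound on their number to
Chen, Liu and Lu~\cite{CLL}. We use them in the form of closest sets~\cite{KW}. Recursing
between nested minimum cuts is the idea behind treewidth reduction~\cite{MOR}, and
raising a flow by adding arcs that respect an unknown cut is the idea behind flow
augmentation~\cite{KKPW}; we do not use either theorem. Cutting off the smaller of an
out-ball and an in-ball at a geometric radius is taken from directed low-diameter
decompositions, see~\cite{BNW}. Section~\ref{sec:learning} is modeled on mistake-bounded
learning~\cite{Lit}. In a different direction, Anand et al.~\cite{ALLS} improve the
dependence of shadow removal on the size of the graph. \dmcut is fixed-parameter
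tractable for three pairs~\cite{Hatzel} and W[1]-hard for four~\cite{PW}.

\section{Preliminaries}

The edge version reduces to the vertex version in polynomial time without changing
$p$~\cite[Section~2.1]{CHM}, so we consider only the following problem.

\begin{center}
\framebox{\begin{minipage}{6in}
\textbf{\dmway}\\
\emph{Input}: A directed graph $G$, terminals $T$, undeletable vertices
$V^\infty\supseteq T$, and an integer $p$.\\
\emph{Output}: A set $S\subseteq V(G)\setminus V^\infty$ with $|S|\le p$ such that
$G\setminus S$ has no path between distinct terminals, or ``NO'' if there is none.
\end{minipage}}
\end{center}

Every set used as a separator is tacitly disjoint from $V^\infty$. We assume $p\ge1$, let
$n\ge16$ be an upper bound on the number of vertices, and put
\[ \Lambda=\log(p\log n). \]
It suffices to achieve running time $\Lambda^{O(p)}n^{O(1)}$. Indeed, if $\log n\le p^2$,
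then $\Lambda\le3\log p$. Otherwise $p<\sqrt{\log n}$ and $\Lambda\le2\log\log n$, so
$\Lambda^{O(p)}=n^{o(1)}$.

Several of our procedures read bits of \emph{advice}. For a fixed hidden solution, we
specify the \emph{correct} advice in terms of that solution and of the run so far. The
actual algorithm tries both values of every bit.

\subsection{Shadows and closest sets}

Let $r[X]$ be the set of vertices $v$ such that every path from $v$ to $T$ meets $X$, and
let $f[X]$ be the set of vertices $v$ such that every path from $T$ to $v$ meets $X$.
Both contain $X$. The \emph{reverse shadow} of $X$ is $r(X)=r[X]\setminus X$, its
\emph{forward shadow} is $f(X)=f[X]\setminus X$, and $\sh(X)=r(X)\cup f(X)$. We write
$C(X)=V(G)\setminus(X\cup\sh(X))$ for the set of vertices on walks from $T$ to $T$ in
$G\setminus X$. Note that $X\subseteq r[K]$ implies $r[X]\subseteq r[K]$, and that a path
starting in $r[X]$ stays in $r(X)$ until it meets $X$.

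\begin{definition}{\bf (closest set)}
A set $X$ is \emph{closest} if there is no $K\ne X$ with $|K|\le|X|$ and
$X\subseteq r[K]$. For $u\notin D$, let $\I(u,D)$ be the family of sets $X$ that, in the
graph $G\setminus D$, are closest and inclusion-minimal subject to $u\in r[X]$.
\end{definition}

The next lemma collects known facts about important separators~\cite{Marx,CLL,KL,Chu}.
Appendix~\ref{app} proves them in the form stated here.

\begin{lemma}{\bf (properties of closest sets)}\label{lem:closest}
\begin{enumerate}
\item[(a)] Given $X$, we can compute in polynomial time a closest set $\cl(X)$ that has
minimum size among all sets $K$ with $X\subseteq r[K]$. In particular, $X$ is closest if
and only if $\cl(X)=X$.
\item[(b)] Let $X$ be closest and $D\subseteq X$. Every subset of $X\setminus D$ is
closest in $G\setminus D$. Moreover, $|X\cap r(F)|\le|F\setminus X|$ for every $F$. In
particular, every $v\in X$ has a path to $T$ avoiding $X\setminus\{v\}$.
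\item[(c)] Given $u$ and $D$, an unknown $X\in\I(u,D)$ can be identified in polynomial
time by at most $2|X|$ adaptive questions ``is $v\in X$?'', each about a vertex
$v\in r[X\cup D]$. Hence $\I(u,D)$ has at most $4^j$ members of size at most $j$.
\item[(d)] Every path from $y$ to $T$ contains a set of at most $j$ vertices that meets
all closest sets $X$ with $y\in r[X]$ and $|X|\le j$.
\end{enumerate}
\end{lemma}

For a closest set $X$ and $u\in r[X]$, let $X_u$ be the set of all $v\in X$ that can be
reached from $u$ by a path avoiding $X\setminus\{v\}$. By (b), $X_u$ is minimal subject
to $u\in r[X_u]$, and
\begin{equation}\label{eq:part}
X_u\setminus D\in\I(u,D)\qquad\text{whenever $D\subseteq X$ and $u\notin D$.}
\end{equation}

We write $\cl^-$ for the operation $\cl$ in the graph with all edges reversed. A walk
from $T$ to $T$ that avoids $\cl(S)$ or $\cl^-(S)$ also avoids $S$. Hence both operations
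map solutions to solutions, and they increase neither $|S|$ nor $C(S)$.

\begin{definition}{\bf (normal set)}
A set $S$ is \emph{normal} if it is closest and $S^-=\cl^-(S)$ satisfies $|S^-|=|S|$ and
$C(S^-)=C(S)$.
\end{definition}

If $S$ minimizes $|C(S)|$ among the solutions of minimum size, then $\cl(S)$ is a normal
solution of minimum size.

\subsection{Two terminals: cuts and labelings}\label{sec:cuts}

Let $T=\{s,t\}$. We define a network $H$ with four \emph{nodes}
$v_1^-,v_1^+,v_2^-,v_2^+$ for every vertex $v$. For $i=1,2$ it has the arc
$v_i^-\to v_i^+$, which has capacity $1$ if $v\notin V^\infty$ and is then called a
\emph{unit arc} of $v$. It also has the arcs $v_i^+\to v_i^-$, and for every edge $(u,v)$
of $G$ the arcs $u_1^+\to v_1^-$ and $v_2^+\to u_2^-$. All arcs other than unit arcs have
infinite capacity. Thus copy~1 models $G$ and copy~2 models its reverse.

A \emph{cut} is a set $\Sigma$ of nodes such that the arcs leaving it have finite total
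capacity. A cut assigns a \emph{type} to each vertex $v$. The type is $0$ if a unit arc
of $v$ leaves $\Sigma$. Otherwise each copy of $v$ lies entirely inside or outside
$\Sigma$, and the type is
\[
1\ \text{(both copies inside)},\quad 2\ \text{(neither)},\quad
\top\ \text{(only copy 1)},\quad \bot\ \text{(only copy 2)}.
\]
Let $V_a(\Sigma)$ be the set of vertices of type $a$, and let
$\gap(\Sigma)=V_\top(\Sigma)\cup V_\bot(\Sigma)$. We order the nonzero types by
$\bot<1<\top$ and $\bot<2<\top$, with $1$ and $2$ incomparable. Then
\begin{equation}\label{eq:mono}
\text{the type of $u$ is at most the type of $v$ for every edge $(u,v)$ of }
G\setminus V_0(\Sigma).
\end{equation}
The \emph{links} of $v$ are the pairs $v_1^+\to v_2^-$ and $v_2^+\to v_1^-$. They are not
arcs of $H$. A link of $v$ leaves a cut $\Sigma$ if and only if $v\in\gap(\Sigma)$.

A \emph{labeling} is a cut in which $s$ has type $1$, $t$ has type $2$, and both unit
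arcs of every vertex of type $0$ leave the cut. Its \emph{size} is $|V_0|$, which is half
of its capacity. Any cut in which $s,t$ have types $1,2$ can be \emph{rounded} to a
labeling with the same types: for each $v$ of type $0$, put $v_1^-,v_2^-$ inside and
$v_1^+,v_2^+$ outside.

By~\eqref{eq:mono}, the set $V_0$ of a labeling is a solution. Conversely, for a solution
$S$, let $\Sigma_S$ consist of the nodes $v_i^-$ with $v\in S$ and of all nodes reachable
from the nodes of $s$ without using a unit arc of $S$. This is a labeling with
$V_0(\Sigma_S)=S$. Let $C_t(S)$ be the strong component of $t$ in $G\setminus S$. In every
labeling $\tau$ with $V_0(\tau)=S$, the vertices of $C_t(S)$ have type $2$ and the other
vertices of $C(S)$ have type $1$. In particular,
\begin{equation}\label{eq:gap}
\gap(\tau)\subseteq\sh(S).
\end{equation}

\section{Overview of the Algorithm}\label{sec:overview}

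In this section we state the two main lemmas and derive Theorem~\ref{thm:main} from them.
Except in the last proof, there are two terminals $s,t$.

\medskip
\textbf{Sweeps.} We want to pass through the graph by small cuts, in such a way that each
vertex of the solution appears on a short list at the moment it is passed.

\begin{definition}{\bf (sweep)}
A \emph{step} is a triple $(\Sigma,\Sigma',\Pi)$, where $\Sigma\subsetneq\Sigma'$ are
cuts of capacity at most $2p$ and $\Pi$ is a set of at most $6p+2$ vertices. A
\emph{sweep for $S$} is a sequence of steps $(\Sigma_{i-1},\Sigma_i,\Pi_i)$,
$1\le i\le\ell$, with $\Sigma_0=\emptyset$ and $\Sigma_\ell=V(H)$, such that for all $i$
\[
S\cap\gap(\Sigma_i)=\emptyset\qquad\text{and}\qquad
S\cap\bigl(V_1(\Sigma_i)\setminus V_1(\Sigma_{i-1})\bigr)\subseteq\Pi_i .
\]
\end{definition}

\begin{lemma}{\bf (finding a sweep)}\label{lem:sweep}
There is a randomized algorithm that outputs a family of steps in time
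$2^{O(p)}n^{O(1)}$. For every inclusion-minimal normal solution $S$ with $|S|\le p$, the
family contains a sweep for $S$ with probability at least $\Lambda^{-O(p)}$.
\end{lemma}

The proof is given in Section~\ref{sec:sweep}.

\medskip
\textbf{Dynamic programming.} With more terminals, $t$ will stand for all terminals other
than $s$. When we exchange one solution for another, we then have to keep control of the
closed walks through $t$.

\begin{definition}{\bf (representation)}
A solution $S'$ \emph{represents} a solution $S$ if there is a set $\hat S\supseteq S'$
with $|\hat S|\le|S|$ and $C_t(\hat S)\subseteq C_t(S)$.
\end{definition}

The last condition says that every closed walk through $t$ that avoids $\hat S$ also
avoids $S$. The relation is transitive: if $S''$ represents $S'$ by means of $\hat S'$,
then it represents $S$ by means of $\hat S'\cup(\hat S\setminus S')$.

Let $\Sigma$ be a cut and $B=V_0(\Sigma)\cup\{s,t\}$. Let $\alpha$ assign a type to each
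vertex of $B$, with $\alpha(s)=1$ and $\alpha(t)=2$. The instance $G_{\Sigma,\alpha}$ is
obtained from $G$ as follows. Remove $V_2(\Sigma)\setminus B$ and $\alpha^{-1}(0)$, and
make all vertices outside $V_1(\Sigma)$ undeletable. For each remaining $b\in B$, add the
edge $(s,b)$ if $\alpha(b)\ge1$, the edge $(b,s)$ if $\alpha(b)\le1$, the edge $(t,b)$ if
$\alpha(b)\ge2$, and the edge $(b,t)$ if $\alpha(b)\le2$. All comparisons refer to the
partial order of types.

\begin{lemma}{\bf (replacement)}\label{lem:replace}
Let $S$ be a solution with $S\cap\gap(\Sigma)=\emptyset$, let $V_1=V_1(\Sigma)$, and let
$\alpha$ give each vertex of $B$ its type in $\Sigma_S$. Then $S\cap V_1$ is a solution
of $G_{\Sigma,\alpha}$. If $X$ is any solution of $G_{\Sigma,\alpha}$, then
$X\cup(S\setminus V_1)$ is a solution of $G$. If moreover $X$ represents $S\cap V_1$ in
$G_{\Sigma,\alpha}$, then $X\cup(S\setminus V_1)$ represents $S$.
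\end{lemma}
\begin{proof}
The only vertices of $S$ in $G_{\Sigma,\alpha}$ are those in $V_1$, and the types given
by $\Sigma_S$ satisfy~\eqref{eq:mono} on the added edges too. This proves the first
claim.

Take a walk from $T$ to $T$ that avoids $X\cup(S\setminus V_1)$, and split it at the
vertices of $B$. We claim that $\alpha(b)\le\alpha(b')$ for every piece, where the piece
goes from $b$ to $b'$. If the piece has no internal vertex in $V_1$, then it avoids $S$,
and the claim follows from~\eqref{eq:mono} for $\Sigma_S$. Otherwise it has no internal
vertex in $V_2(\Sigma)$, by~\eqref{eq:mono} for $\Sigma$, so it lies in
$G_{\Sigma,\alpha}\setminus X$. If $\alpha(b)\not\le\alpha(b')$, then two added edges
extend it to a walk between distinct terminals, a contradiction. So the claim holds, and
the walk ends at the terminal where it starts.

Finally, let $X$ represent $S\cap V_1$ by means of $\hat X$, and take a closed walk
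through $t$ that avoids $\hat X\cup(S\setminus V_1)$. By the claim, $\alpha(b)=2$ for all
its vertices $b\in B$. Hence each piece with an internal vertex in $V_1$ extends to a
closed walk through $t$ in $G_{\Sigma,\alpha}\setminus\hat X$, and therefore avoids
$S\cap V_1$. So the whole walk avoids $S$.
\end{proof}

\begin{lemma}{\bf (two terminals)}\label{lem:two}
\dmway with two terminals can be solved in randomized time $\Lambda^{O(p)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $S$ be a normal solution of minimum size, and suppose $|S|\le p$. The union of
$\Lambda^{O(p)}$ outputs of Lemma~\ref{lem:sweep} contains a sweep for $S$ with
probability at least $1/2$. We process the cuts occurring in this union in order of
cardinality. For each cut $\Sigma'$ we compute a family $\R(\Sigma')$ of subsets of
$V_1(\Sigma')$, starting with $\R(\emptyset)=\{\emptyset\}$. A \emph{candidate} for
$\Sigma'$ is a set $X\cup X'$ of size at most $p$, where $(\Sigma,\Sigma',\Pi)$ is one of
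the steps, $X\in\R(\Sigma)$, and $X'\subseteq\Pi\cap V_1(\Sigma')$. For each of the at
most $5^{2p}$ choices of $\alpha$, we put into $\R(\Sigma')$ a smallest candidate that is
a solution of $G_{\Sigma',\alpha}$, if there is one.

We claim that along the sweep there are sets $X_i\in\R(\Sigma_i)$ such that
$S_i=X_i\cup(S\setminus V_1(\Sigma_i))$ is a solution of size at most $|S|$. This is
clear for $i=0$. For $i\ge1$, the set $S_{i-1}$ avoids $\gap(\Sigma_i)$ because
$X_{i-1}\subseteq V_1(\Sigma_{i-1})\subseteq V_1(\Sigma_i)$, and
$S_{i-1}\cap V_1(\Sigma_i)$ is a candidate. Thus Lemma~\ref{lem:replace}, applied to
$S_{i-1}$ and $\Sigma_i$, provides $X_i$. In the end $X_\ell=S_\ell$ is a solution.
\end{proof}

\medskip
\textbf{Extremal solutions.} For a solution $S$, let $G_S$ be $G$ with the edges $(s,v)$
and $(v,s)$ added for all $v\in S$. A solution $S'$ of $G_S$ is a solution of $G$ with
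$S\cap C_t(S')=\emptyset$, and hence with $C_t(S')\subseteq C_t(S)$.

\begin{definition}{\bf (extremal solution)}
A solution $S'$ of $G_S$ \emph{improves} $S$ if $|S'|<|S|$, or if $|S'|=|S|$ and
$S'\cap C_t(S)\ne\emptyset$. A solution is \emph{extremal} if it is inclusion-minimal,
normal, and cannot be improved.
\end{definition}

\begin{lemma}{\bf (pushing)}\label{lem:push}
Given a solution $S$ with $|S|\le p$, an extremal solution that represents $S$ can be
found in randomized time $\Lambda^{O(p)}n^{O(1)}$.
\end{lemma}
\begin{proof}
We apply the following rules as long as possible.
\begin{enumerate}
\item If $S$ is not closest, replace it by $\cl(S)$.
\item If $S$ is closest but not normal, replace it by $\cl^-(S)$.
\item If $S$ is not minimal, remove a redundant vertex.
\item If some $S'$ improves $S$, replace $S$ by $S'$.
\end{enumerate}
For Rule~4 we use Lemma~\ref{lem:two} with budget $|S|-1$, on $G_S$ and on
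$G_S\setminus\{v\}$ for every deletable $v\in C_t(S)$. Each rule gives a solution that
represents the previous one. The triple $(|S|,|C_t(S)|,|C(S)|)$ decreases
lexicographically under Rules 2--4. It does not increase under Rule~1, which is never
applied twice in a row. So there are polynomially many iterations.
\end{proof}

\begin{lemma}{\bf (number of extremal solutions)}\label{lem:count}
There are at most $\Lambda^{O(p)}$ extremal solutions of size at most $p$.
\end{lemma}

The proof is given in Section~\ref{sec:count}. It does not yield an efficient
enumeration, but it bounds the size of the tables in the following variant of the dynamic
program.

\begin{lemma}{\bf (listing)}\label{lem:list}
In randomized time $\Lambda^{O(p)}n^{O(1)}$ we can compute a list with the following
property. For every solution $S$ with $|S|\le p$, with probability at least $1/2$ the
list consists of extremal solutions of size at most $p$ and one of them represents $S$.
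\end{lemma}
\begin{proof}
By Lemma~\ref{lem:push} and transitivity we may assume that $S$ is extremal, so that
Lemma~\ref{lem:sweep} applies to it. We run the algorithm of Lemma~\ref{lem:two} with one
change. For every $\alpha$ and \emph{every} candidate that is a solution of
$G_{\Sigma',\alpha}$, we apply Lemma~\ref{lem:push} in $G_{\Sigma',\alpha}$ and put the
result into $\R(\Sigma')$, discarding duplicates. By Lemma~\ref{lem:count},
$|\R(\Sigma')|\le5^{2p}\Lambda^{O(p)}$. The same induction, now using the last part of
Lemma~\ref{lem:replace}, shows that the $X_i$ can be chosen so that $S_i$ represents $S$.
For the last cut $V(H)$ the instance is $G$ itself, up to loops, and we output
$\R(V(H))$. Each randomized subroutine is repeated $O(p\log\Lambda+\log n)$ times, so
that all calls succeed with the required probability, and we stop if the time bound is
exceeded.
\end{proof}

\medskip
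\textbf{The algorithm.} We now allow any number of terminals.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
If no terminal reaches another one, we return $\emptyset$. Otherwise, if $p=0$, we return
``NO''. In the remaining case, let $s$ be a terminal that reaches another one, and form a
two-terminal instance by identifying $T\setminus\{s\}$ into a vertex $t$. For each set
$S'$ on the list of Lemma~\ref{lem:list}, we recurse on $(G\setminus S',T,p-|S'|)$. If
the call returns a solution, we return its union with $S'$.

A multiway cut $S$ with $|S|\le p$ is a solution of the two-terminal instance. Suppose
that $S'$ represents $S$ by means of $\hat S$. Then $\hat S$ is a multiway cut. Indeed,
paths between $s$ and the other terminals meet $S'$. A path between two other terminals
becomes a closed walk through $t$ that meets $S$, so it meets $\hat S$. Hence the call
for $S'$ receives a yes-instance.

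Every $S'$ is nonempty. By Lemma~\ref{lem:count}, applied with $j$ in place of $p$, the
list has at most $\Lambda^{cj}$ sets of size $j$, where $c$ is an absolute constant. By
induction on the budget, the recursion has at most $(2\Lambda^c)^p$ leaves. We reduce the
error of the subroutines by repetition and impose a time limit as before. The total time
is $\Lambda^{O(p)}n^{O(1)}$.
\end{proof}

\section{Learning the shadow}\label{sec:learning}

Both main lemmas use a data structure that we call the \emph{learner}. It maintains a set
$Z$ that avoids the hidden solution. We may \emph{feed} it a set of vertices that
contains a shadow vertex outside $Z$, without saying which vertex this is. Throughout the
section, $q\ge\max\{p,4\}$ and $L=\lceil\log q\rceil$.

\begin{theorem}{\bf (learning the shadow)}\label{thm:learn}
There is a data structure that is initialized at random from $(G,T,p,q)$, maintains a set
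$Z\subseteq V(G)$, and reads advice when it is fed a set of at most $q$ vertices. For
every normal set $S$ with $|S|\le p$, the initialization is \emph{good for $S$} with
probability at least $(\log q)^{-O(p)}$. If it is, then the following holds for every
sequence of feeds with correct advice in which each fed set meets the current
$\sh(S)\setminus Z$.
\begin{enumerate}
\item $Z\cap S=\emptyset$ initially and after every feed.
\item There are at most $5p$ feeds, and they read $O(p)$ bits of advice in total.
\end{enumerate}
Any $O(p)$ feeds that read $O(p)$ bits take time $q^{O(\log q)}n^{O(1)}$.
\end{theorem}

It is important that one initialization works for all sequences, since the sets that we
feed will depend on $Z$.

\subsection{The reverse shadow}

Fix a closest set $S$ and a set $Y\subseteq V(G)\setminus r[S]$, both hidden and of size
at most $p$. The \emph{one-sided learner} starts by choosing a set $W$ that contains each
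deletable vertex independently with probability $\varepsilon=1/(c_0L^7)$, where $c_0$ is
a large constant. It stores four sets, all initially empty: a set $U$ of vertices seen so
far, a set $R$ of rejected vertices, and sets $D_0\subseteq D$. With correct advice,
$D\subseteq S$ and $R\cap S=\emptyset$. These sets define
\[
\bar Z=\bigcup\bigl\{\,r[D\cup X]\ :\ X\subseteq(U\cap W)\setminus R,\ |X|\le L,\
D\cup X\text{ is closest}\,\bigr\}.
\]
We call $u\in r[S]$ \emph{known} if $S_u\subseteq U\cup D$ and $|S_u\setminus D|\le L$.
The stored sets will only grow, so a known vertex remains known.

\begin{lemma}{\bf (one-sided learner)}\label{lem:onesided}
Feeding can be implemented so that, with probability at least $\varepsilon^p/2$ over $W$,
the following holds for every sequence of feeds with correct advice.
\begin{enumerate}
\item[(a)] Initially and after every feed, $\bar Z\cap Y=\emptyset$, and
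$r[S_u]\subseteq\bar Z$ for every known $u$.
\item[(b)] Feeding $A$ makes every $u\in A\cap r[S]$ known. It returns a set $A'$ of size
at most $p+|A|L4^L$ that contains $S_u$ for all these $u$.
\item[(c)] If there are $O(p)$ feeds, each of size $q^{O(1)}$, then they read $O(p)$ bits
in total.
\end{enumerate}
\end{lemma}
\begin{proof}
The difficulty is that the order in which vertices enter $D$ may depend on $W$. In the
analysis we therefore keep a set $D_1$ with $D_0\subseteq D_1\subseteq D$, initially
empty, which can evolve in only a few ways. The learner does not know $D_1$.

A \emph{threat} to $y\in Y$ is a set $F$ such that $F$ is minimal subject to $y\in r[F]$,
the set $F\cup D_1$ is closest, and $|F\setminus S|\le L$. We call $y$ \emph{settled} if
$|F\setminus D_1|\le4L^6$ for every threat $F$ to $y$. As $D_1$ grows, threats can only
disappear, and a settled vertex remains settled. Fix a path from $y$ to $T$ that avoids
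$S$. At the first moment when $y$ is settled, apply Lemma~\ref{lem:closest}(d) to this
path in $G\setminus D_1$. We obtain a set $Q_y$ of at most $4L^6$ vertices, disjoint from
$S$, that meets all present and future threats to $y$.

\smallskip\noindent\emph{Feeding a set $A$.} There are three phases. The advice says when
each loop ends and which action the learner takes next.

\emph{Phase 1.} While some $u\in A\cap r[S]$ has $|S_u\setminus D|>L$, the advice names
$u$ and identifies $S_u\setminus D\in\I(u,D)$ by Lemma~\ref{lem:closest}(c). This set is
added to $D$.

\emph{Phase 2.} Let $A'$ be the union of $D$ and of all members of $\I(u,D)$ of size at
most $L$, over all $u\in A\setminus D$. Add $A'$ to $U$. By~\eqref{eq:part}, this
gives~(b).

\emph{Phase 3.} While some $y\in Y$ lies in $\bar Z$, take a set $X$ as in the definition
of $\bar Z$ with $y\in r[D\cup X]$, and let $F=(D\cup X)_y$. Then $F$ is a threat to $y$,
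$F\subseteq U\cup D$, and $|F\setminus D|\le L$. We use the first case that applies.

\begin{enumerate}
\item[(i)] \emph{$|(F\cap D)\setminus D_1|\ge L^3$.} Add $F\cap D$ to $D_1$. This happens
only in the analysis.

\item[(ii)] \emph{$y$ is not settled.} Let $F^*$ be a threat to $y$ with
$|F^*\setminus D_1|>4L^6$. We claim that some $w\in(F\setminus D_1)\cap r[F^*]$ satisfies
\begin{equation}\label{eq:heavy}
|(F^*_w\cap S)\setminus D_1|\ge L^3 .
\end{equation}
By Lemma~\ref{lem:closest}(b) we have $|S\cap r(F)|\le L$ and
$D_1\cap r(F^*)=\emptyset$. So more than $4L^6-2L$ vertices $v\in F^*\cap S$ lie outside
$D_1\cup r(F)$. For each of them take a path from $y$ to $v$ avoiding
$F^*\setminus\{v\}$. Since $y\in r[F]$ and $v\notin r(F)$, this path contains some
$w\in F$. Either $w=v$ or $w\in r(F^*)$. In both cases $w\notin D_1$ and $v\in F^*_w$. As
(i) does not apply, $|F\setminus D_1|\le L^3+L$, and~\eqref{eq:heavy} follows by
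averaging.

The set $F^*\cup D_0$ is closest and $D_0\cap r(F^*)=\emptyset$. Hence
$(F^*\cup D_0)_w=F^*_w$, and $F^*_w\setminus D_0\in\I(w,D_0)$ by~\eqref{eq:part}. The
advice names $w$ within $U\cup D$, identifies $F^*_w\setminus D_0$ by
Lemma~\ref{lem:closest}(c), and says which of its elements are in $S$. Add $F^*_w\cap S$
to $D_0$, $D_1$ and $D$.

\item[(iii)] \emph{$y$ is settled.} Take $w\in F\cap Q_y$. Then $w\notin S$, so
$w\in X\subseteq(U\cap W)\setminus R$. The advice names $w$ within $U$, and $w$ is added
to $R$.
\end{enumerate}
Each iteration enlarges $D_1$ or $R$, so the phase ends, and then
$\bar Z\cap Y=\emptyset$. Initially $\bar Z=r[\emptyset]$, which also avoids $Y$. If
$S\subseteq W$ and $u$ is known, then the choice $X=S_u\setminus D$ shows that
$r[S_u]\subseteq\bar Z$. Thus (a) holds whenever $S\subseteq W$.

\smallskip\noindent\emph{Case (iii) is rare.} Every threat $F$ to $y$ belongs to
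$\I(y,\emptyset)$ and has size at most $p+L$. Consider the at most $2(p+L)$ questions
that identify $F$, and predict the answer ``yes'' exactly for the vertices of $S$. All
questions concern vertices of $r[F]$. So the prediction is wrong only on $F\setminus S$
and on $S\cap r(F)$, that is, at most $2L$ times. Hence the number of sets that can ever
be a threat is at most $p(2p+2L+1)^{2L}=2^{O(L^2)}$.

A set added to $D_1$ in (i) is a threat with at most $L$ vertices removed. A set added in
(ii) is determined by a threat $F^*$ and a vertex $w$ of a threat. So all added sets
belong to a family of size $2^{O(L^2)}$ that depends only on $G,T,S,Y$ and $L$. Each
addition enlarges $D_1\subseteq S$ by at least $L^3$. Thus there are only $2^{O(p/L)}$
possible sequences of additions, whatever $W$ and the fed sets are.

Each such sequence determines the union $Q$ of the sets $Q_y$ over the settled vertices
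$y$. We have $Q\cap S=\emptyset$ and $|Q|\le4pL^6$. For $g=\lfloor p/L\rfloor+1$,
\[
\Pr\bigl[\,|Q\cap W|\ge g\,\bigr]\le\Bigl(\frac{e|Q|\varepsilon}{g}\Bigr)^{g}
\le\Bigl(\frac{4e}{c_0}\Bigr)^{g}.
\]
If $c_0$ is large enough, then by the union bound, with probability at least $1/2$ all
sequences satisfy $|Q\cap W|\le p/L$. This event is independent of the event
$S\subseteq W$, so both hold with probability at least $\varepsilon^p/2$. Since
$R\subseteq Q\cap W$, case (iii) then occurs at most $p/L$ times.

\smallskip\noindent\emph{Length of the advice.} Under the assumption of (c) we have
$|U|=q^{O(1)}$, so naming a vertex takes $O(L)$ bits. An iteration of Phase~1 that adds
$j>L$ vertices to $D$ reads $O(L+j)=O(j)$ bits. If case (ii) adds $j\ge L^3$ vertices to
$D_0$, then $|F^*_w\setminus D_0|\le j+L$, and it reads $O(j)$ bits. Case (iii) reads
$O(L)$ bits, and ending the loops takes $O(1)$ bits per feed. The total is $O(p)$.
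\end{proof}

\subsection{Both shadows}

A normal set need not be closest in the reversed graph. In that direction we therefore
learn $\cl^-(S)$, and we translate the result back.

\begin{proof}[Proof (of Theorem~\ref{thm:learn})]
Let $S^-=\cl^-(S)$. We begin with three observations.

First, $S^-\cap f(S)=\emptyset$ and $S^-\subseteq r[S]$. Indeed, each $x\in S^-$ has a
path from $T$ avoiding $S^-\setminus\{x\}$. Its vertices before $x$ lie outside
$f[S^-]\supseteq S$, so $x\notin f(S)$. Since also $x\notin C(S^-)=C(S)$, we get
$x\in r[S]$.

Second, each $v\in S$ has a path from $T$ avoiding $S\setminus\{v\}$, since otherwise
$S\subseteq f[S\setminus\{v\}]$ and $|S^-|<|S|$. Let $a_v$ be the last vertex of this
path outside $r[S]$. Then $a_v\in C(S)=C(S^-)$, so $a_v\notin f[S^-]$. The internal
vertices of the subpath from $a_v$ to $v$ lie in $r(S)$.

Third, each $v\in S$ has an out-neighbor $b_v\notin r[S]$, by
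Lemma~\ref{lem:closest}(b).

We run two independent one-sided learners. The \emph{plus} learner works in $G$ with the
hidden sets $S$ and $\{b_v:v\in S\}$, and maintains $\bar Z^+$. The \emph{minus} learner
works in the reversed graph with the hidden sets $S^-$ and $\{a_v:v\in S\}$, and
maintains $\bar Z^-$. The initialization is good if the event of
Lemma~\ref{lem:onesided} holds for both. We also store a set $K$, initially empty. To
feed $A$, we do the following.
\begin{enumerate}
\item Feed $A$ to the minus learner, which returns $A_1$.
\item Feed $A\cup A_1$ to the plus learner, which returns $A_2$.
\item Feed $A_2$ to the plus learner. Then add to $K$ every vertex of $A_2$ that has an
out-neighbor outside $\bar Z^+$.
\end{enumerate}
The set $Z$ consists of the vertices $v$ satisfying at least one of these conditions:
\begin{enumerate}
\item[(Z1)] all out-neighbors of $v$ are in $\bar Z^+$;
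\item[(Z2)] every path from $V(G)\setminus\bar Z^-$ to $v$ has an internal vertex in $K$.
\end{enumerate}

A vertex $u\in r(S)$ known to the plus learner satisfies (Z1), because its out-neighbors
lie in $r[S_u]$. This also shows that $K\cap r(S)=\emptyset$. A vertex $v\in S$ violates
(Z1) because of $b_v$, and it violates (Z2) because of the path from $a_v$. Hence
$Z\cap S=\emptyset$, and the third operation puts all of $A_2\cap S$ into $K$.

Now consider $u\in f(S)$. Let $J$ be the set of all $v\in S$ that have a path to $u$
avoiding $S\setminus\{v\}$, so that $u\in f(J)$. After its first vertex, such a path lies
in $f(S)$, and so it avoids $S^-$. Consequently, on every path from $T$ to $v\in J$, the
last vertex $x$ of $S^-$ belongs to $S^-_u$ (which is taken in the reversed graph). This
gives $f[J]\subseteq f[S^-_u]$. If we choose the path to avoid $S\setminus\{v\}$, it also
gives $v\in S_x$. So if $u\in A$, then $S^-_u\subseteq A_1$ and $J\subseteq A_2$, and
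after the feed
\begin{equation}\label{eq:fknown}
\text{$u$ is known to the minus learner and $J\subseteq K$.}
\end{equation}
Moreover, \eqref{eq:fknown} implies (Z2) for $u$: a path to $u$ that starts outside
$\bar Z^-\supseteq f[J]$ has an internal vertex in $J$.

Suppose that the fed set contains $u\in\sh(S)\setminus Z$. If $u\in r(S)$, then $u$ is
known to the plus learner after the feed but not before. If $u\in f(S)$, then
\eqref{eq:fknown} holds after the feed but not before. So the feed enlarges one of five
sets of size at most $p$: the sets $U\cap S$ and $D$ of the plus learner, the sets
$U\cap S^-$ and $D$ of the minus learner, or $K\cap S$. Hence there are at most $5p$
feeds. The sets $A_1,A_2$ have size $q^{O(1)}$, so Lemma~\ref{lem:onesided}(c) bounds the
advice. The time is dominated by trying the $q^{O(L)}$ sets $X$ in the definition of
$\bar Z$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sweep}}\label{sec:sweep}

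Let $S$ be an inclusion-minimal normal solution with $|S|\le p$. Put
\[
\gamma=\frac1{16p(\log(4n)+1)},\qquad
\rho=\Bigl\lceil\frac{\ln(16n)}{\gamma}\Bigr\rceil,\qquad q=2\rho ,
\]
so that $\log q=O(\Lambda)$. We initialize the learner of Theorem~\ref{thm:learn} once,
and assume in the analysis that the initialization is good for $S$.

\medskip
\textbf{The procedure.} The state of our recursive procedure consists of two cuts
$\Sigma,\Sigma'$, two node sets $P,Q$ with $\Sigma\subseteq P\subseteq Q\subseteq\Sigma'$,
a set $E$ of links, a vertex set $\Pi$, and a copy of the learner. For each vertex of
$\Pi$ it also records which of its nodes lie in $\Sigma_S$. Initially $\Sigma=\emptyset$,
$\Sigma'=V(H)$, $E=\emptyset$ and $\Pi=\{s,t\}$; the set $P$ consists of the nodes of
$s$, and the complement $\bar Q$ of $Q$ consists of the nodes of $t$.

The nodes of $Q\setminus P$ are \emph{free}. Let $H+E$ be $H$ with the links of $E$ added
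as arcs of infinite capacity. Let $\lambda$ be the value of a maximum flow from $P$ to
$\bar Q$ in $H+E$. An arc from $P$ to $\bar Q$ is \emph{fixed}, and $\phi\le\lambda$
denotes the number of fixed arcs. A branch is abandoned if $\lambda>2p$ or
$P\not\subseteq Q$. Otherwise we repeat the following.

Suppose that $H+E$ has a path from $P$ to $\bar Q$ with at least one internal node and
with all internal nodes free. Let $a$ and $b$ be its first and last internal nodes. Take
the residual graph of a maximum flow and give its arcs length $0$. Add, with length $1$,
every link that has two free ends and belongs to a vertex outside $Z$. Let $d$ denote
distance in the resulting graph.

\smallskip\noindent
\emph{Case A: $d(P\cup\{a\},\bar Q\cup\{b\})\le2\rho$.} Take a shortest path between
these sets. Let $A$ be the set of at most $q$ vertices whose links it uses as arcs of
length $1$. The advice selects the first option that applies.
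\begin{enumerate}
\item[(A1)] If $a\notin\Sigma_S$, remove $a$ from $Q$.
\item[(A2)] If $b\in\Sigma_S$, add $b$ to $P$.
\item[(A3)] If $A\cap\sh(S)\ne\emptyset$, feed $A$ to the learner.
\item[(A4)] Otherwise add $a$ to $P$, remove $b$ from $Q$, and add the links of length
$1$ on the path to $E$.
\end{enumerate}

\noindent
\emph{Case B: the distance exceeds $2\rho$.} Let
\[
O_j=\{z:d(P\cup\{a\},z)\le j\},\qquad I_j=\{z:d(z,\bar Q\cup\{b\})\le j\}.
\]
The sets $O_\rho$ and $I_\rho$ are disjoint, so one of them contains at most half of the
free nodes. Draw a fresh integer $j\ge0$ with $\Pr[j=i]=\gamma(1-\gamma)^i$, and abandon
the branch if $j>\rho$. Let $\Psi=O_j$ if $O_\rho$ contains at most half of the free
nodes, and $\Psi=V(H)\setminus I_j$ otherwise. We have
$P\cup\{a\}\subseteq\Psi\subseteq Q\setminus\{b\}$, and no residual arc leaves $\Psi$.
Hence $\Psi$ is a minimum cut, of capacity $\lambda$ in $H+E$. We \emph{split} the
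current call into two calls. In the left call $\Sigma'$ and $Q$ are replaced by $\Psi$,
and in the right call $\Sigma$ and $P$ are replaced by $\Psi$. The rest of the state is
copied. The free sets of the two calls are nonempty and partition the old free set.

\smallskip\noindent
\emph{Case C: there is no path defining $a$ and $b$.} Then $\lambda=\phi$. Add to $\Pi$
the sets $V_0(\Sigma)$ and $V_0(\Sigma')$ and the vertices whose unit arcs are fixed. For
each new vertex of $\Pi$, the advice says which of its nodes lie in $\Sigma_S$. Call a
path in $H$ \emph{open} if all its unit arcs belong to vertices of
$\gap(\Sigma)\cup\gap(\Sigma')$. Add to $P$ every free node that can be reached by an
open path from a node of $\Pi$ in $\Sigma_S$. Remove from $Q$ every free node that has an
open path to a node of $\Pi$ outside $\Sigma_S$. If this increases $\lambda$, continue.
Otherwise output $(\Sigma,\Sigma',\Pi)$ and end the call.

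\medskip
\textbf{The correct run.} Consider the tree of calls in which all advice is correct. We
say that a split \emph{fails} if $j>\rho$ or $S\cap\gap(\Psi)\ne\emptyset$.

\begin{lemma}{\bf (invariants)}\label{lem:inv}
Until a split fails, the following hold.
\begin{enumerate}
\item[(I1)] $S$ avoids $\gap(\Sigma)$ and $\gap(\Sigma')$.
\item[(I2)] $P\setminus\Sigma\subseteq\Sigma_S$, and $\Sigma'\setminus Q$ is disjoint from
$\Sigma_S$.
\item[(I3)] The set $\tau=P\cup(Q\cap\Sigma_S)$ has capacity at most $2p$ in $H+E$. In
particular, $\lambda\le2p$.
\end{enumerate}
Moreover, $|\Pi|\le6p+2$, and $O(p)$ bits are read along each path of the tree.
\end{lemma}
\begin{proof}
The invariants hold initially, when $\tau=\Sigma_S$. Only unit arcs of $S$ leave
$\Sigma_S$, so by (I1) no open path leaves $\Sigma_S$. Hence Cases A and C move free
nodes only to their side of $\Sigma_S$. This preserves (I2) and does not change $\tau$. A
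link added in (A4) does not leave $\Sigma_S$, by~\eqref{eq:gap}. Both its ends were free,
so it does not leave $\tau$ either. A split that does not fail preserves (I1) and (I2),
and it replaces $\tau$ by $\tau\cap\Psi$ and $\tau\cup\Psi$ in the two calls. Both sets
lie between $P$ and $Q$, so both have capacity at least $\lambda$, the capacity of
$\Psi$. By submodularity, neither has larger capacity than $\tau$.

Along a path of the tree, $P$ and $E$ grow and $Q$ shrinks. So $\lambda$ never decreases,
and fixed arcs remain fixed. Options (A1) and (A2) increase $\phi$. Option (A4) creates
an augmenting path and increases $\lambda$. The set fed in (A3) meets
$\sh(S)\setminus Z$, so Theorem~\ref{thm:learn} applies. Thus Case~A occurs $O(p)$ times
and reads $O(p)$ bits in total.

Consider an occurrence of Case~C that starts with flow value $\lambda_1$. Let $\lambda_0$
be the value at the start of the previous occurrence, or $0$ if there is none. The
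$\lambda_0$ arcs that were fixed at that time belong to vertices of $\Pi$, and they leave
every cut $\Psi$ created since. So each of $V_0(\Sigma)$, $V_0(\Sigma')$ and the fixed
arcs contributes at most $\lambda_1-\lambda_0$ new vertices. Summing up gives
$|\Pi|\le2+3\cdot2p$, and Case~C reads $O(p)$ bits in total.
\end{proof}

\begin{lemma}\label{lem:nofail}
With probability at least $1/2$, no split of the correct run fails.
\end{lemma}
\begin{proof}
Stop the run at the first failure. There are at most $4n$ splits, and each has $j>\rho$
with probability at most $e^{-\gamma\rho}\le1/(16n)$. This contributes at most $1/4$.

Suppose that a link $z\to z'$ of a vertex of $S$ leaves $\Psi$. We have
$z\notin\Sigma_S$ and $z'\in\Sigma_S$. If $z\in P$, then $z\in\Sigma$ by (I2), and the
link leaves $\Sigma$. If $z'\notin Q$, then $z'\notin\Sigma'$ by (I2), and the link
leaves $\Sigma'$. Both contradict (I1), so $z$ and $z'$ are free. As $S\cap Z=\emptyset$,
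the link is present with length $1$. Hence $j=d(P\cup\{a\},z)$ if $\Psi=O_j$, and
$j=d(z',\bar Q\cup\{b\})$ otherwise.

Fix one of the at most $4p$ nodes of $S$. At a split where it is free, let $\delta$ be
its distance from $P\cup\{a\}$ or to $\bar Q\cup\{b\}$, according to the ball that is
used. Given the past, $\Pr[j=\delta]=\gamma\Pr[j\ge\delta]$. Whenever $j\ge\delta$,
either the run stops or the free set containing the node is at least halved. This happens
at most $\log(4n)+1$ times. So the expected number of splits with $j=\delta$ is at most
$\gamma(\log(4n)+1)=1/(16p)$. Summing over the nodes of $S$ contributes another $1/4$.
\end{proof}

\begin{lemma}\label{lem:leaves}
If no split fails, then the triples output by the correct run, read from left to right,
form a sweep for $S$.
\end{lemma}
\begin{proof}
Each call either splits or outputs a triple. So the cuts in the triples form a strictly
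increasing chain from $\emptyset$ to $V(H)$. They have capacity at most $2p$, and their
gaps avoid $S$. Consider an occurrence of Case~C after $\Pi$ has been enlarged, and
suppose that some $v\in S\setminus\Pi$ lies in $V_1(\Sigma')\setminus V_1(\Sigma)$. It
suffices to show that $\lambda$ increases, so that no triple is output at this point.

Let $M=(V_2(\Sigma)\cap V_1(\Sigma'))\setminus\Pi$. By (I1) we have $v\in M$. Since $S$
is minimal, some path between distinct terminals meets $S$ only in $v$. Suppose that it
goes from $s$ to $t$. The other case is symmetric: follow the path backwards in copy~2
and exchange $\top$ and $\bot$. In copy~1, the path lies inside $\Sigma_S$ up to $v_1^-$
and outside $\Sigma_S$ from $v_1^+$ on. Take its maximal subpath within $M$ that contains
$v$, and let $u$ and $w$ be the first and last vertices of this subpath.

Let $x$ be the last vertex of $\Pi$ before $u$; it exists because $s\in\Pi$. If $x$ is
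not the predecessor of $u$, then by~\eqref{eq:mono} the predecessor has type at most $2$
in $\Sigma$ and at most $1$ in $\Sigma'$. As it is not in $M$, it has type $\bot$ in one
of the two cuts. By~\eqref{eq:mono}, so do all vertices strictly between $x$ and $u$. In
either case there is an open path from $x_1^+\in\Sigma_S$ to $u_1^-$. Hence $u_1^-$ is
added to $P$ if it is free. If it is not free, then it is already in $P$ by (I2), because
it lies in $\Sigma'\cap\Sigma_S$. In the same way, $w_1^+$ ends up in $\bar Q$.

The subpath now leads from $P$ to $\bar Q$. It uses none of the $\phi$ previously fixed
arcs, since these belong to vertices of $\Pi$. So the new flow value is at least
$\phi+1$, while the old one was $\phi$.
\end{proof}

The algorithm tries both values of every bit of advice. It abandons a branch when the
number of bits read along it exceeds the $O(p)$ bound of Lemma~\ref{lem:inv}, and it
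returns all output triples that are steps. By induction, a call with $m$ free nodes that
may read $\beta$ more bits produces at most $\max\{m,1\}2^\beta$ leaves, and every branch
has polynomial length. Since $q^{O(\log q)}\le2^{O(p)}n^{O(1)}$, the total time is
$2^{O(p)}n^{O(1)}$. The search contains the correct run. By Theorem~\ref{thm:learn} and
Lemmas~\ref{lem:nofail} and~\ref{lem:leaves}, the output contains a sweep for $S$ with
probability at least $\Lambda^{-O(p)}$. This proves Lemma~\ref{lem:sweep}.

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

We describe a random process that reads $O(p)$ bits of advice. For every extremal
solution $S$ with $|S|\le p$, with probability at least $\Lambda^{-O(p)}$ some advice
makes it output $S$. Once the random choices are fixed for all possible histories, the
process has at most $2^{O(p)}$ outputs. Taking expectations then proves the lemma. The
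process does not have to be efficient.

Let $h=\lceil p\log(n+1)\rceil+1$ and $q=p(h+1)$, so that $\log q=O(\Lambda)$. We
initialize the learner and assume that the initialization is good for $S$. The process
stores four growing vertex sets $S_0,A,F,E$, initially empty. At the start of each round
it adds the current $Z$ to $F$. A labeling $\Phi$ is \emph{admissible} if
\[
S_0\subseteq V_0(\Phi),\qquad A\subseteq V_0(\Phi)\cup V_1(\Phi),\qquad
F\cap V_0(\Phi)=\emptyset,\qquad E\cap\gap(\Phi)=\emptyset .
\]
The rounded union and the rounded intersection of two admissible labelings are
admissible. We maintain the following invariant.
\begin{quote}
There is an admissible labeling $\tau$ with $V_0(\tau)=S$.\hfill$(*)$
\end{quote}
Initially $\tau=\Sigma_S$ works. Let $\mu\le p$ be the minimum size of an admissible
labeling; it never decreases. A \emph{test} is a set of at most $ph$ vertices outside
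$F$. A labeling \emph{passes} a test if its gap avoids the test. Each round is of one of
two kinds.

\medskip\noindent
\emph{Case 1: some test $E'$ is passed by no admissible labeling of size $\mu$.} The
advice says whether $E'$ meets $\sh(S)$. If so, we feed $E'$ to the learner. If not, we
add $E'$ to $E$. This increases $\mu$, and it preserves $(*)$ by~\eqref{eq:gap}.

\medskip\noindent
\emph{Case 2: every test is passed by an admissible labeling of size $\mu$.} For each
test $E'$, fix such a labeling $\Phi_{E'}$ with $|V_1(\Phi_{E'})|$ maximum, and let
$B_{E'}=V_0(\Phi_{E'})$. Say that a set $B$ \emph{tolerates} a set $X$ if some admissible
labeling $\Phi$ has $V_0(\Phi)=B$ and $X\cap\gap(\Phi)=\emptyset$.

\begin{lemma}\label{lem:minimax}
There is a distribution on tests $E'$ such that every $X\subseteq V(G)\setminus F$ with
$|X|\le p$ is tolerated by $B_{E'}$ with probability at least $1/2$.
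\end{lemma}
\begin{proof}
By the minimax theorem, it suffices to find, for each distribution on the sets $X$, a
test $E'$ such that $B_{E'}$ tolerates a random $X$ with probability at least $1/2$. Draw
$h$ independent samples. A set $B$ that tolerates a random $X$ with probability less than
$1/2$ tolerates every sample with probability less than $2^{-h}$. There are at most
$(n+1)^p<2^h$ sets $B$ of size at most $p$. So for some choice of the samples, no such
$B$ tolerates every sample. Let $E'$ be the union of these samples. Then $B_{E'}$
tolerates every sample, and hence it has the required property.
\end{proof}

The distribution depends only on the stored sets. We draw $E'$ from it and put
$B=B_{E'}$. With probability at least $1/2$ the set $B$ tolerates $S$, and we assume that
it does. The advice says whether $E'\cup B$ meets $\sh(S)$. If so, we feed $E'\cup B$ to
the learner and end the round. If not, we add $E'$ to $E$ and $B$ to $A$.

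\begin{lemma}\label{lem:commit}
After this update $(*)$ still holds, and every admissible labeling $\Phi'$ of size
$\mu=|B|$ has $V_0(\Phi')=B$.
\end{lemma}
\begin{proof}
Let $\tau$ be given by $(*)$, and let $\Phi$ show that $B$ tolerates $S$, both before the
update. The set $S$ avoids $\gap(\Phi)$, and $B$ avoids $\sh(S)\supseteq\gap(\tau)$. So
every vertex of $S\cup B$ has type $0$, $1$ or $2$ in both labelings. Therefore
$\tau\cap\Phi$ and $\tau\cup\Phi$ are labelings without any rounding, and their sizes add
up to $|S|+\mu$. The intersection is admissible, so $S'=V_0(\tau\cup\Phi)$ has size at
most $|S|$.

In the union, all vertices of $S\cup B$ have type $0$ or $1$. By~\eqref{eq:mono}, $S'$ is
therefore a solution of $G_S$. A vertex of $S'\setminus S$ lies in $B$ and has type $2$
in $\tau$. It is not in $\sh(S)$, so it belongs to $C_t(S)$. Since $S'$ does not improve
$S$, we conclude that $S'=S$. By~\eqref{eq:gap}, the gap of $\tau\cup\Phi$ avoids $E'$.
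Thus $\tau\cup\Phi$ satisfies $(*)$ after the update.

For the second claim, note that $B\setminus V_0(\Phi')\subseteq V_1(\Phi')$. Let $\Phi''$
be the rounded union of $\Phi'$ and $\Phi_{E'}$. It was admissible before the update, it
passes $E'$, and $V_0(\Phi'')\subseteq V_0(\Phi')$. So it has size $\mu$. Moreover,
$V_1(\Phi'')$ contains both $V_1(\Phi_{E'})$ and $B\setminus V_0(\Phi')$. By the choice
of $\Phi_{E'}$, the latter set is empty.
\end{proof}

If $B=S_0$, we output $S_0$. This set is then a solution contained in $S$, so it equals
$S$ by minimality. Otherwise we pick $v\in B\setminus S_0$, and the advice says whether
$v\in S$. If so, we add $v$ to $S_0$. If not, we add $v$ to $F$, which increases $\mu$ by
Lemma~\ref{lem:commit}. Both actions preserve $(*)$, and the round ends.

\medskip
Every fed set has size at most $q$, meets $\sh(S)$, and avoids $F\supseteq Z$. So
Theorem~\ref{thm:learn} applies. In particular $Z\cap S=\emptyset$, and adding $Z$ to $F$
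preserves $(*)$. Each round except the last feeds the learner, increases $\mu$, or
enlarges $S_0$. Hence there are at most $7p+1$ rounds, and $O(p)$ bits are read. All our
assumptions hold together with probability at least
$\Lambda^{-O(p)}2^{-(7p+1)}=\Lambda^{-O(p)}$. This proves Lemma~\ref{lem:count}, and with
it Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{ALLS}
A.~Anand, E.~Lee, Y.~Long, and T.~Saranurak.
\newblock Local important separators with applications to unbreakable decomposition and
multicut.
\newblock arXiv:2610.39030, 2026.

\bibitem{BNW}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
\newblock Negative-weight single-source shortest paths in near-linear time.
\newblock In {\em FOCS}, 2022.

\bibitem{CLL}
J.~Chen, Y.~Liu, and S.~Lu.
\newblock An improved parameterized algorithm for the minimum node multiway cut problem.
\newblock {\em Algorithmica}, 55(1):1--13, 2009.

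\bibitem{CCHM}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, and D.~Marx.
\newblock Directed subset feedback vertex set is fixed-parameter tractable.
\newblock {\em ACM Trans. Algorithms}, 11(4), 2015.

\bibitem{CHM}
R.~Chitnis, M.~Hajiaghayi, and D.~Marx.
\newblock Fixed-parameter tractability of directed multiway cut parameterized by the size
of the cutset.
\newblock {\em SIAM J. Comput.}, 42(4), 2013. Also SODA 2012 and arXiv:1110.0259.

\bibitem{Chu}
H.~Chu, Y.~Liu, D.~Lokshtanov, J.~Peng, K.~Tian, and M.~Xiao.
\newblock Faster parameterized vertex multicut.
\newblock arXiv:2602.13981, 2026.

\bibitem{CPPW}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, and J.~O. Wojtaszczyk.
\newblock On multiway cut parameterized above lower bounds.
\newblock {\em ACM Trans. Comput. Theory}, 5(1), 2013.

\bibitem{GVY}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
\newblock Multiway cuts in node weighted graphs.
\newblock {\em J. Algorithms}, 50(1):49--61, 2004.

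\bibitem{Hatzel}
M.~Hatzel, L.~Jaffke, P.~T. Lima, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, R.~Sharma, and
M.~Sorge.
\newblock Fixed-parameter tractability of directed multicut with three terminal pairs
parameterized by the size of the cutset: twin-width meets flow-augmentation.
\newblock In {\em SODA}, 2023.

\bibitem{KKPW}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
\newblock Flow-augmentation I: Directed graphs.
\newblock {\em J. ACM}, 2025.

\bibitem{KL}
T.~Korhonen and D.~Lokshtanov.
\newblock An improved parameterized algorithm for treewidth.
\newblock In {\em STOC}, 2023.

\bibitem{KW}
S.~Kratsch and M.~Wahlstr\"om.
\newblock Representative sets and irrelevant vertices: New tools for kernelization.
\newblock {\em J. ACM}, 67(3), 2020.

\bibitem{Lit}
N.~Littlestone.
\newblock Learning quickly when irrelevant attributes abound: A new linear-threshold
algorithm.
\newblock {\em Machine Learning}, 2(4):285--318, 1988.

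\bibitem{Marx}
D.~Marx.
\newblock Parameterized graph separation problems.
\newblock {\em Theor. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{MOR}
D.~Marx, B.~O'Sullivan, and I.~Razgon.
\newblock Finding small separators in linear time via treewidth reduction.
\newblock {\em ACM Trans. Algorithms}, 9(4), 2013.

\bibitem{MR}
D.~Marx and I.~Razgon.
\newblock Fixed-parameter tractability of multicut parameterized by the size of the
cutset.
\newblock {\em SIAM J. Comput.}, 43(2), 2014.

\bibitem{NZ}
J.~Naor and L.~Zosin.
\newblock A 2-approximation algorithm for the directed multiway cut problem.
\newblock {\em SIAM J. Comput.}, 31(2), 2001.

\bibitem{PW}
M.~Pilipczuk and M.~Wahlstr\"om.
\newblock Directed multicut is W[1]-hard, even for four terminal pairs.
\newblock {\em ACM Trans. Comput. Theory}, 10(3), 2018.

\bibitem{Xiao}
M.~Xiao.
\newblock Solving (vertex-weighted) directed multiway cut faster than $2^n$.
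\newblock arXiv:2611.31738, 2026.

\end{thebibliography}

\appendix
\section{Properties of closest sets (Proof of Lemma~\ref{lem:closest})}\label{app}

We first set up an uncrossing argument. For a set $X$, let $c_X$ be $1$ on $r(X)$, $0$ on
$X$, and $-1$ elsewhere. This function is $-1$ on $T$, and no edge goes from value $1$ to
value $-1$. The functions $\max(c_X,c_K)$ and $\min(c_X,c_K)$ inherit both properties.
Let $X\vee K$ and $X\wedge K$ be their zero sets. Both contain $X\cap K$, and
\begin{align*}
&|X\vee K|+|X\wedge K|=|X|+|K|,\\
&r[X\vee K]\supseteq r[X]\cup r[K],\qquad r(X\vee K)\supseteq r(X)\cup r(K),\\
&r[X\wedge K]\supseteq r[X]\cap r[K],\qquad r(X\wedge K)\supseteq r(X)\cap r(K).
\end{align*}
Consider constraints on a set $K$ of the form $A_0\subseteq K$, $A_1\subseteq r(K)$ and
$A_2\subseteq r[K]$. The feasible sets are closed under $\vee$ and $\wedge$, and so are
the feasible sets of minimum size. Hence one minimum feasible set has the largest $r[K]$
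and $r(K)$. We call it \emph{furthest}; it is found by a maximum flow computation. If $X$
is closest and feasible and $K$ is minimum feasible, then $|X\wedge K|\ge|K|$. Thus
$|X\vee K|\le|X|$, which forces $X\vee K=X$. So
\begin{equation}\label{eq:behind}
r[K]\subseteq r[X]\qquad\text{and}\qquad r(K)\subseteq r(X).
\end{equation}

\begin{proof}[Proof (of Lemma~\ref{lem:closest})]
(a) Let $\cl(X)$ be the furthest minimum set $K$ with $X\subseteq r[K]$. Suppose that
$|K'|\le|K|$ and $K\subseteq r[K']$. Then $K'$ is minimum feasible and $r[K']=r[K]$. By
minimality, each of $K,K'$ consists exactly of the vertices of $r[K]$ that have an
out-neighbor outside $r[K]$. So $K'=K$.

(b) Let $X'\subseteq X\setminus D$, and suppose that $K\ne X'$ satisfies $|K|\le|X'|$ and
$X'\subseteq r[K\cup D]$. Then $(X\setminus X')\cup K$ misses a vertex of $X'$ and shows
that $X$ is not closest. For the second statement, the set $K=(X\setminus r(F))\cup F$
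satisfies $X\subseteq r[K]$. Hence
$|X|\le|K|=|X|-|X\cap r(F)|+|F\setminus X|$. The last statement is the case
$F=X\setminus\{v\}$.

(c) We work in $G\setminus D$, and maintain sets $A_0\subseteq X$ and
$A_1\subseteq r(X)$, initially empty. Let $K$ be the furthest minimum feasible set for
$A_0$, $A_1$ and $A_2=\{u\}$. If $K=A_0$, then $X=A_0$ by the minimality of $X$.
Otherwise we ask about a vertex $v\in K\setminus A_0$, which lies in $r[X]$
by~\eqref{eq:behind}. If $v\in X$, we add it to $A_0$. If not, we add it to $A_1$, and
the minimum size increases because $K$ was furthest. The minimum size never decreases and
never exceeds $|X|$, so each answer occurs at most $|X|$ times.

(d) Let the path be $v_0,\dots,v_\ell$ with $v_0=y$. Let $\kappa_i$ be the minimum size
of a set $K$ with $y\in r[K]$ and $v_0,\dots,v_{i-1}\in r(K)$, or $\infty$ if there is
none. Then $1\le\kappa_0\le\kappa_1\le\cdots$. Suppose that $X$ is as in the statement
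and that $v_i$ is its first vertex on the path. Then $X$ is feasible for $\kappa_i$, so
$\kappa_i\le j$. By~\eqref{eq:behind}, no minimum set $K$ for $\kappa_i$ has
$v_i\in r(K)$, so $\kappa_{i+1}>\kappa_i$. At most $j$ indices $i$ have these two
properties, and the corresponding vertices $v_i$ form the required set.
\end{proof}

\end{document}
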